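\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\AGammaL}{A\Gamma L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\LS}{\mathcal{LS}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{The linear spaces preserved by extremely primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite primitive group is \emph{extremely primitive} if it is not regular and all its subconstituents are primitive. Lee and Verret gave necessary conditions for such a group to act on a nontrivial regular linear space. We allow arbitrary linear spaces, determine exactly which extremely primitive groups occur, and parametrise the spaces that they preserve. For the soluble Frobenius groups, whose spaces were left undetermined, we decide in all large degrees whether there is a space with a given constant line size, and whether there is a nontrivial space at all. We also answer a question of Lee and Verret in the negative.
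\end{abstract}

\maketitle

\section{Introduction}
Throughout, groups and linear spaces are finite. A primitive permutation group $G$ is \emph{extremely primitive} if it is not regular and the stabiliser of a point is primitive on each of its orbits. The study of these groups goes back to Manning~\cite{Manning}, and they have now been classified~\cite{MPS,BPS1,BPS2,BT,BT2,BL}, with a correction in the soluble case due to Lee and Verret. By~\cite[Theorem 1.1]{LV}, the soluble ones are the groups $G=V\rtimes H\leq\AGammaL_1(p^d)$ such that $V$ is the additive group of $\FF_{p^d}$, the order $t$ of $T=H\cap\GL_1(p^d)$ is a primitive prime divisor of $p^d-1$, and $e=|H:T|$ is either $1$ or a prime divisor of $d$ with $t=(p^d-1)/(p^{d/e}-1)$. We keep this notation whenever $G$ is soluble.

A \emph{linear space} consists of a set of points and a set of lines, the lines being sets of at least two points, such that any two points lie on exactly one line. We call it \emph{degenerate} if it has only one line or if all its lines have size two. As in~\cite{LV}, it is \emph{nontrivial} if it has more than one line and no line of size two, and \emph{regular} if the line size is constant. One linear space is a \emph{refinement} of another on the same points if each line of the first lies in a line of the second. We write $\LS(G)$ for the incidence structure whose lines are the fixed-point sets of the two-point stabilisers of $G$.

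Building on work of Guan and Zhou~\cite{GZ}, Lee and Verret~\cite[Theorem 1.2]{LV} proved that an extremely primitive group of automorphisms $G$ of a nontrivial regular linear space is soluble, or is $\PSL_2(2^{2^n})$ with dihedral point stabiliser. They also proved that the space is a refinement of $\LS(G)$, unless $G$ is soluble with $e=1$. In that last case they gave examples, but left open which groups and spaces occur.

Our first result removes the hypotheses on the space and gives a necessary and sufficient condition. For a subset $B$ of an abelian group $A$, let $\Delta B=\{x-y\mid x,y\in B,\ x\neq y\}$, and call $B$ a \emph{Sidon set} if $|\Delta B|=|B|(|B|-1)$. A \emph{difference system} of $A$ is a family of subsets $B$ of size at least two, called \emph{blocks} and considered up to translation, such that each block is a subgroup or a Sidon set and the sets $\Delta B$ partition $A\setminus\{0\}$. In an elementary abelian $2$-group this is just a partition into subspaces.

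\begin{theorem}\label{theo:main}
An extremely primitive group $G$ of degree $v$ preserves a nondegenerate linear space if and only if one of the following holds:
\begin{enumerate}
\item\label{psl} $G=\PSL_2(2q)$ with point stabiliser $\mathrm{D}_{2(2q+1)}$, where $2q+1\geq 17$ is a Fermat prime;
\item\label{e2} $G$ is soluble, $e\geq 2$ and $q:=p^{d/e}\geq 3$;
\item\label{e1} $G$ is soluble, $e=1$, $q:=p^d=v$, and we are not in any of the following situations: $t=2$; $v=t+1$; $t\geq 5$ and $v$ is a prime equal to $2t+1$ or $4t+1$.
\end{enumerate}
In cases (\ref{psl}) and (\ref{e2}), the linear spaces with more than one line preserved by $G$ are refinements of $\LS(G)$, and they correspond bijectively to the difference systems of $(\FF_q,+)$. In case (\ref{e1}), the linear spaces preserved by $G$ correspond bijectively to the $T$-invariant difference systems of $(\FF_q,+)$. In each case the line sizes are the block sizes.
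\end{theorem}

The next two results say which spaces actually exist. Their main content lies in case (\ref{e1}).

\begin{theorem}\label{theo:regular}
Let $G$, $v$ and $q$ be as in Theorem~\ref{theo:main} and let $3\leq k<v$. If $G$ preserves a regular linear space with line size $k$, then one of the following holds:
\begin{enumerate}
\item[(a)] $k$ is the order of a subfield of $\FF_q$;
\item[(b)] $k(k-1)$ divides $q-1$.
\end{enumerate}
Conversely, such a space exists whenever (a) holds, and there is a constant $q_0(k)$ such that it exists whenever (b) holds and $q\geq q_0(k)$.
\end{theorem}

\begin{theorem}\label{theo:nontrivial}
With finitely many exceptions, a group as in Theorem~\ref{theo:main} fails to preserve a nontrivial linear space if and only if it has prime degree and rank $9$, $11$, $15$, $17$, $23$, $29$ or $35$. Every exception is a Frobenius group whose degree is $n$ or $2^n$ for a prime $n$.
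\end{theorem}

When $q$ is even, and in particular in case (\ref{psl}), condition (b) never holds and Theorem~\ref{theo:regular} is a complete answer. When $t$ does not divide $k(k-1)$, the sufficiency of (b) follows from Wilson's cyclotomic method~\cite{Wilson}. The remaining case, and Theorem~\ref{theo:nontrivial}, rest on a tiling theorem which we prove by absorption in Section~\ref{sec:tile}. We do not make $q_0(k)$ or the exceptions in Theorem~\ref{theo:nontrivial} explicit. Some lower bound on $q$ is needed in Theorem~\ref{theo:regular}; see Section~\ref{sec:examples}.

Finally, for a linear space $S$ and $G\leq\Aut(S)$, the pair $(S,G)$ is \emph{transverse} if, for each point $u$, every line through $u$ meets every orbit of $G_u$ at most once. Lee and Verret~\cite[Question 6.2]{LV} asked whether the projective plane of order $3$ is the only nontrivial linear space with an extremely primitive, line-transitive group for which the pair is not transverse.

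\begin{theorem}\label{theo:planes}
Let $S$ be a nontrivial linear space and let $G\leq\Aut(S)$ be extremely primitive. The following are equivalent:
\begin{enumerate}
\item $G$ is transitive on lines and $(S,G)$ is not transverse;
\item $S$ is a projective plane of order divisible by $3$ with a prime number of points.
\end{enumerate}
\end{theorem}

The plane $\PG_2(27)$ is an instance (Example~\ref{ex:27}), so the answer to their question is no.

\section{The linear space $\LS(G)$ and difference systems}\label{sec:LS}

Let $G$ be extremely primitive. For distinct points $u$ and $w$, the group $G_{uw}$ is maximal in $G_u$, and $G_u$ is faithful on $w^{G_u}$ by Manning's theorem~\cite[Corollary I, p.~821]{Manning}. If $G_{uw}$ fixes a point $x\neq u$, then $G_{uw}=G_{ux}$ by maximality. Thus every extremely primitive group has Property $(\star)$ of~\cite[Definition 3.1]{LV}, and $\LS(G)$ is a linear space preserved by $G$~\cite[Proposition 3.2]{LV}.

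The following short argument takes the place of the counting with regular spaces in~\cite{GZ,LV}. Its starting point is the observation behind~\cite[Lemma 2.6]{GZ}.

\begin{proposition}\label{prop:refine}
Let $S$ be a linear space with more than one line and let $G\leq\Aut(S)$ be extremely primitive.
\begin{enumerate}
\item $S$ is a refinement of $\LS(G)$.
\item If $(S,G)$ is not transverse, then there are a line $\ell$ and a point $u\in\ell$ such that $G_\ell=G_u$, and this group has prime order.
\end{enumerate}
\end{proposition}
\begin{proof}
Call $u\in\ell$ a \emph{pole} of the line $\ell$ if $G_u\leq G_\ell$. Since $G_\ell\neq G$ and $G_u$ is maximal in $G$, we then have $G_\ell=G_u$. Distinct points have distinct stabilisers, so $\ell$ has at most one pole.

Let $u$ and $w$ be distinct points of $\ell$, labelled so that $u$ is not a pole. For each $x\in\ell\setminus\{u\}$ we have $G_{ux}\leq G_u\cap G_\ell<G_u$, and hence $G_{ux}=G_u\cap G_\ell$. Therefore $G_{uw}$ fixes every point of $\ell$, which proves (1).

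Now let $u,w,x$ be distinct points of a line $\ell$, with $x=w^g$ for some $g\in G_u$. Then $g\in(G_u\cap G_\ell)\setminus G_{uw}$, so $u$ is a pole of $\ell$ and $w^{G_u}\subseteq\ell$. By (1), $G_{uw}$ acts trivially on $w^{G_u}$. Manning's theorem gives $G_{uw}=1$, and so $G_u$ has prime order.
\end{proof}

The next lemma is standard in the theory of difference families.

\begin{lemma}\label{lemma:develop}
Let $A$ be an abelian group. Taking all translates of the blocks gives a bijection from the difference systems of $A$ to the translation-invariant linear spaces on $A$.
\end{lemma}
\begin{proof}
The translates of the blocks of a difference system clearly form a linear space. Conversely, in a translation-invariant linear space every nonzero element is a difference in some line, and two lines with a common difference are translates. If a line $\ell$ is not a Sidon set, then some translation by $a\neq0$ maps two points of $\ell$ into $\ell$, and so fixes $\ell$. For $x,y\in\ell$, translation by $y-x$ maps the points $x,x+a$ of $\ell$ to the points $y,y+a$ of $\ell$, so it also fixes $\ell$. Hence $\ell$ is a coset of its stabiliser in $A$.
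\end{proof}

\begin{lemma}\label{lemma:orbits}
Let $G$ be soluble with $e=1$ and let $B\neq V$ be a block of a $T$-invariant difference system of $V$. Either the $t$ sets $\Delta(\zeta B)$, $\zeta\in T$, are pairwise disjoint, or $B$ is a Sidon set with $|B|\geq t$. In the second case $t(t-1)\leq p^d-1$.
\end{lemma}
\begin{proof}
Suppose that the sets are not pairwise disjoint. As $t$ is prime, a generator $\zeta$ of $T$ maps $B$ to a translate of $B$. Since $T$ is irreducible on $V$, the block $B$ is not a subgroup, so it is a Sidon set. It is preserved by a map $x\mapsto\zeta x+a$, which has order $t$ and just one fixed point. Hence $|B|\geq t$, and $t(t-1)\leq|\Delta B|\leq p^d-1$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}

\subsection{Insoluble groups}
Let $G$ be an insoluble extremely primitive group preserving a nondegenerate linear space. We show that $G$ is as in case (\ref{psl}). If $G_u$ had prime order, then $G$ would be a Frobenius group with cyclic complement, and so soluble. Thus the two-point stabilisers are nontrivial and $\LS(G)$ has more than one line. By Proposition~\ref{prop:refine}, $(\LS(G),G)$ is transverse and $\LS(G)$ has a line $\ell$ with $|\ell|\geq3$. For $u\in\ell$, the points of $\ell\setminus\{u\}$ have the same stabiliser in $G_u$ and lie in different orbits of $G_u$. It follows that
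\begin{equation}\label{eq:equal}
\text{$G$ has $|\ell|-1\geq 2$ nontrivial suborbits of the same length.}
\end{equation}

We claim that $G$ has rank at least $4$. Otherwise it has rank $3$ and $\ell=\{u,x,y\}$. As $|G|$ is even, one of the two nontrivial orbitals is self-paired, and hence both are. So some element of $G$ interchanges $x$ and $y$. It preserves $\ell$ and therefore fixes $u$, contradicting transversality.

By~\cite[Theorem 1.1]{MPS}, $G$ is almost simple or affine. By~\cite[Theorem 2 and Table 1]{BT}, the almost simple extremely primitive groups of rank at least $4$ are those of case (\ref{psl}) together with:
\begin{itemize}
\item $\Alt_{2n}$ and $\Sym_{2n}$, with $n$ odd, on partitions into two $n$-sets, where the nontrivial subdegrees are $\binom ni^2$ for $1\leq i\leq(n-1)/2$;
\item $\mathrm{Co}_2$ on the cosets of $\mathrm{McL}$, where they are $275$, $2025$, $7128$, $15400$ and $22275$.
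\end{itemize}
These two possibilities violate (\ref{eq:equal}).

Suppose that $G=V\rtimes H$ is affine. By~\cite[Theorem 1]{BL} (see also~\cite[Theorem 4.4]{LV}), $V=\FF_2^d$, and either $G$ is $2$-transitive, or $H$ is $\Omega_d^\pm(2)$ or $\mathrm{O}_d^\pm(2)$ and $G$ has rank $3$, or $H$ is $\Alt_n$ or $\Sym_n$ on the fully deleted permutation module, or $H$ appears in Table~\ref{table}. We may assume that $0\in\ell$. Then $\ell$ is the fixed space of a subgroup of $H$, so $|\ell|\geq4$. By (\ref{eq:equal}), $H$ has three orbits of equal length on $V\setminus\{0\}$.

On the fully deleted permutation module, the nontrivial orbits are indexed by even weights $i$. If $n$ is odd, their lengths are $\binom ni$ for $0<i<n$, and these are distinct since $n-i$ is odd. If $n$ is even, the lengths are the distinct numbers $\binom ni$ for $0<i<n/2$, together with $\frac12\binom n{n/2}$ when $4$ divides $n$. So no three are equal.

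The orbit lengths of the remaining groups are known, and are recorded in Table~\ref{table}. For $\mathrm{M}_{12}$ see~\cite[Section 4.2]{LV}, and for the first row see~\cite{Liebeck}. The other modules are the usual sections of the Golay code, its cocode and the Leech lattice modulo $2$; see~\cite[Chapter 10]{CS}. Again no three lengths are equal, so $G$ is not affine.

\begin{table}[ht]
\begin{tabular}{lll}
\toprule
$d$ & $H$ & Orbit lengths on $V\setminus\{0\}$\\
\midrule
$8$ & $\PSL_2(17)$;\ \ $\mathrm{Sp}_6(2)$ & $102,153$;\ \ $120,135$\\
$10$ & $\mathrm{M}_{12}$ & $66,66,396,495$\\
$10$ & $\mathrm{M}_{22}$, $\mathrm{M}_{22}.2$ & $77,330,616$\ \ or\ \ $22,231,770$\\
$11$ & $\mathrm{M}_{23}$ & $23,253,1771$\ \ or\ \ $253,506,1288$\\
$11$ & $\mathrm{M}_{24}$ & $276,1771$\ \ or\ \ $759,1288$\\
$22$ & $\mathrm{Co}_3$ & $11178,37950,1536975,2608200$\\
$24$ & $\mathrm{Co}_1$ & $98280,8292375,8386560$\\
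\bottomrule
\end{tabular}
\medskip
\caption{Where there are two dual modules, both are listed.}\label{table}
\end{table}

\subsection{Case (\ref{psl}), and soluble groups with $e\geq2$}
In the soluble case put $q=p^{d/e}$. By~\cite[Examples 6.4 and 6.5]{LV}, in both families $G$ is transitive on the lines of $\LS(G)$, there is more than one line, and the stabiliser of a line $\ell$ induces on it a regular elementary abelian group $A$ of order $q$. By Proposition~\ref{prop:refine}, the linear spaces with more than one line preserved by $G$ are exactly the $G$-invariant refinements of $\LS(G)$. By~\cite[Propositions 5.2 and 5.3]{LV}, restriction to $\ell$ is a bijection from these to the $A$-invariant linear spaces on $\ell$. Lemma~\ref{lemma:develop} now gives the required correspondence. If $q\geq3$, then $\LS(G)$ is itself nontrivial, while if $q=2$, then all its refinements are degenerate.

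\subsection{Soluble groups with $e=1$}
Here $G=V\rtimes T$, so the correspondence is immediate from Lemma~\ref{lemma:develop}. We first deal with the three excluded situations. Suppose that $G$ preserves a nondegenerate space, and let $B\neq V$ be a block with $|B|\geq3$.

If $t=2$, then $d=1$ and $G$ is dihedral. For distinct $x,y,z\in B$, the reflection interchanging $x$ and $y$ and the one interchanging $x$ and $z$ both preserve the line $B$. They generate $G$, which is absurd. If $t$ is odd and $v=t+1$, then $p=2$ and $B$ is a subgroup, so Lemma~\ref{lemma:orbits} gives $3t\leq v-1$, which is false. If $t\geq5$ and $v\in\{2t+1,4t+1\}$ is prime, then $B$ is a Sidon set, and Lemma~\ref{lemma:orbits} gives $6t\leq v-1$ or $t(t-1)\leq v-1$. This forces $t=5$ and $v=21$, which is not prime.

Now let $G$ be as in case (\ref{e1}). If $p$ is odd and $d\geq2$, then $G$ preserves the affine space $\mathrm{AG}_d(p)$. If $(v,t)$ is $(7,3)$ or $(13,3)$, then $G$ preserves the plane with block $\{1,2,4\}$ or $\{0,1,3,9\}$. Otherwise $U=\pm T$ has index at least $3$ in $\FF_q^*$. Among the elements $x\neq0,-1$, each of the conditions $x\in U$, $x+1\in U$ and $1+x^{-1}\in U$ holds for at most $|U|-1$. As $q-2>3(|U|-1)$, there is an $x$ such that $1$, $x$ and $x+1$ lie in distinct cosets of $U$. Let $B=\{0,1,x+1\}$ if $p$ is odd and $B=\{0,1,x,x+1\}$ if $p=2$. The blocks $\zeta B$, $\zeta\in T$, have disjoint sets of differences. Adding blocks of size two for the remaining differences gives a $T$-invariant difference system, and hence a nondegenerate linear space preserved by $G$. This completes the proof of Theorem~\ref{theo:main}.

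\section{Tilings of $\FF_q^*/U$}\label{sec:tile}

In this section $q$ is any prime power, $U$ is a nontrivial subgroup of $\FF_q^*$ containing $-1$, $\Gamma=\FF_q^*/U$ and $m=|\Gamma|$. The elements of $\Gamma$ are called \emph{classes}, and $[a]$ is the class of $a\neq0$. We fix $\zeta\in U\setminus\{1\}$ and $k\geq3$, and put $r=\binom k2$. Implied constants depend only on $k$.

Let $Z\subseteq\Gamma$. A tuple $x\in\FF_q^k$ is \emph{$Z$-free} if the $r$ differences $x_i-x_j$, $i<j$, are nonzero and their classes are distinct and outside $Z$. If $x$ is $\emptyset$-free, the set $E(x)$ of these $r$ classes is a \emph{$k$-tile}, or simply a \emph{tile}. Multiplying a tile by a class gives a tile. A subset of $\Gamma$ is \emph{tileable} if it is a disjoint union of tiles. We identify subsets of $\Gamma$ with their sums in the group ring $\mathbb{R}\Gamma$.

\begin{theorem}\label{theo:tile}
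There are $\delta>0$ and $m_0$, depending only on $k$, such that if $m\geq m_0$, $X\subseteq\Gamma$, $|X|\leq\delta m$ and $r$ divides $m-|X|$, then $\Gamma\setminus X$ is tileable.
\end{theorem}

The outline of the proof is that of~\cite[Lemma 2.2]{NP}, which is based on Montgomery's method~\cite{Montgomery}. The relation in Lemma~\ref{lemma:signed} is an octahedron in the sense of the theory of integral designs~\cite{GJ}, Lemma~\ref{lemma:absorber} is modelled on Keevash's clique exchanges~\cite{Keevash}, and the adjustment of weights in Lemma~\ref{lemma:almost} is in the spirit of~\cite{BKLMO}. We use two results as black boxes. A \emph{fractional matching} of a hypergraph is a nonnegative weighting of its edges with total weight at most $1$ on the edges through each vertex.

\begin{theorem}[Kahn~\cite{Kahn}]\label{theo:Kahn}
For all $r$ and $\xi>0$ there is $\alpha>0$ with the following property. If an $r$-uniform hypergraph has a fractional matching of total weight $\nu$, in which the edges through any two distinct vertices have total weight at most $\alpha$, then it has a matching of size at least $(1-\xi)\nu$.
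\end{theorem}

\begin{theorem}[Montgomery~\cite{Montgomery}; see {\cite[Lemma 2.3]{NP}}]\label{theo:Mont}
For all large $h$ and all $0\leq s\leq h$, there is a bipartite graph of maximum degree at most $40$, with parts $I$ and $Y\sqcup Y_1$, where $|I|=3h$, $|Y|=h+s$ and $|Y_1|=2h$, such that $I$ can be perfectly matched to $Y'\cup Y_1$ for every $h$-subset $Y'$ of $Y$.
\end{theorem}

A nonzero affine function on $\FF_q^n$ vanishes at a uniformly random point with probability at most $1/q<1/m$. Applying this to the functions $f-\lambda g$, we see that if $f$ and $g$ are linearly independent affine functions and $c$ is a class, then
\begin{equation}\label{eq:prob}
\Pr\big(f(x)\in c\,g(x)\big)\leq|U|/q<1/m.
\end{equation}

\begin{lemma}\label{lemma:random}
Let $Z\subseteq\Gamma$.
\begin{enumerate}
\item Let $a\neq b$ be elements of $\FF_q$ with $[a-b]\notin Z$. For uniformly random $y\in\FF_q^{k-2}$, the probability that $(a,b,y)$ is not $Z$-free is at most $r^2(|Z|+1)/m$.
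\item If $r^2(|Z|+1)<m$, then there is a tile containing $1$ in which no quotient of two distinct elements lies in $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
As functions of $y$, the $r$ differences of $(a,b,y)$ are pairwise linearly independent, and one of them is the constant $a-b$. By (\ref{eq:prob}), the probability in (1) is at most $\big(r+\binom r2+r|Z|\big)/m$. For (2) take $(a,b)=(1,0)$. The probability that some difference vanishes, or that some quotient of two differences has its class in $Z\cup\{1\}$, is at most $\big(r+r(r-1)(|Z|+1)\big)/m<1$.
\end{proof}

From now on $m$ is assumed to be large in terms of $k$.

\begin{lemma}\label{lemma:signed}
Every $r$-subset of $\Gamma$ is a sum of at most $4r+1$ terms $\pm E$, where each $E$ is a tile.
\end{lemma}
\begin{proof}
Let $a\neq b$ be in $\FF_q^*$ and put $u=(a-b)/(\zeta-1)$. The pairs $(a,0)$, $(b,b-u)$, $(b,0)$ and $(a,b-u)$ have differences $a$, $u$, $b$ and $\zeta u$. By Lemma~\ref{lemma:random}(1), some $y$ extends all four to $\emptyset$-free tuples. The differences involving $y$ cancel in
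\[
E(a,0,y)+E(b,b-u,y)-E(b,0,y)-E(a,b-u,y)=[a]+[u]-[b]-[\zeta u]=[a]-[b].
\]
An $r$-subset differs from any given tile by a sum of at most $r$ such expressions.
\end{proof}

\begin{lemma}\label{lemma:absorber}
Let $R,Z\subseteq\Gamma$ with $|R|=r$ and $|Z|\leq m/(4r^3)$. There is $W\subseteq\Gamma\setminus(R\cup Z)$ with $|W|=O(1)$ such that both $W$ and $W\cup R$ are tileable.
\end{lemma}
\begin{proof}
Write $R=\sum_i\varepsilon_iE_i$, with $\varepsilon_i=\pm1$, as in Lemma~\ref{lemma:signed}. Call $(x,i)$ an \emph{occurrence} of $x$, with sign $\varepsilon_i$, if $x\in E_i$. Set aside one positive occurrence of each $x\in R$. The other occurrences can be arranged in pairs $\pi=(x,i,j)$, where $x\in E_i\cap E_j$, $\varepsilon_i=1$ and $\varepsilon_j=-1$.

For a tile $K$ containing $1$, write $K^\circ=K\setminus\{1\}$. We choose a tile $K_i$ for each $i$, and then a tile $L_\pi$ for each pair $\pi=(x,i,j)$, all containing $1$. With $N_\pi=\{x\}\cup xK_i^\circ\cup xK_j^\circ$, we require that all the products in all the sets $E_i\cdot K_i^\circ$ and $N_\pi\cdot L_\pi^\circ$ be distinct and outside $R\cup Z$. This can be arranged one tile at a time. Indeed, let $N$ be the current set $E_i$ or $N_\pi$, and let $Z'$ consist of $R\cup Z$ and the $O(1)$ products formed so far. As $|N|<2r$, Lemma~\ref{lemma:random}(2) applies to the set $NN^{-1}\cup N^{-1}Z'$ and provides the next tile.

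Let $W$ be the set of all these products. Then $W\cup R$ is partitioned by the tiles
\begin{itemize}
\item $xK_i$, for each occurrence $(x,i)$ that was set aside;
\item $aE_j$, for $\varepsilon_j=-1$ and $a\in K_j^\circ$;
\item $xaL_\pi$ and $xbK_j$, for $\pi=(x,i,j)$, $a\in K_i^\circ$ and $b\in L_\pi^\circ$,
\end{itemize}
while $W$ is partitioned by the tiles
\begin{itemize}
\item $aE_i$, for $\varepsilon_i=1$ and $a\in K_i^\circ$;
\item $xaL_\pi$ and $xbK_i$, for $\pi=(x,i,j)$, $a\in K_j^\circ$ and $b\in L_\pi^\circ$.\qedhere
\end{itemize}
\end{proof}

We call such a set $W$ an \emph{absorber} for $R$.

\begin{lemma}\label{lemma:almost}
There is $\gamma>0$, depending only on $k$, with the following property. If $\xi>0$, $m$ is large in terms of $k$ and $\xi$, and $|Z|\leq\gamma m$, then $\Gamma\setminus Z$ has a tileable subset omitting at most $\xi m$ of its elements.
\end{lemma}
\begin{proof}
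Let $\gamma$ be small and $m\geq1/\gamma$. Let $\Omega$ be the set of $Z$-free tuples, and for $a\in\Gamma\setminus Z$ let $D(a)$ be the number of $x\in\Omega$ with $a\in E(x)$. By Lemma~\ref{lemma:random}(1), $D(a)=(1-O(\gamma))\,r|U|q^{k-1}$. Let $D$ be the average of these numbers and put $\theta(a)=D-D(a)$. Then
\[
D\geq|U|q^{k-1},\qquad|\theta(a)|=O(\gamma|U|q^{k-1}),\qquad\sum_{a\in\Gamma\setminus Z}\theta(a)=0.
\]

Let $\Phi$ be the set of elements of $\FF_q^*$ whose class is outside $Z$, so that $|\Phi|\geq q/2$. Given $a,b\in\Phi$ and $(c,z,y)\in\FF_q\times\FF_q\times\FF_q^{k-2}$, put $u=(a-c)/(\zeta-1)$ and $u'=(b-c)/(\zeta-1)$. Consider the six signed tuples $(\alpha+z,\beta+z,y)$, where $(\alpha,\beta)$ is one of
\begin{align*}
&(a,0),\quad(c,c-u),\quad(b,c-u')&&\text{with sign $+$},\\
&(a,c-u),\quad(b,0),\quad(c,c-u')&&\text{with sign $-$}.
\end{align*}
The values of $\alpha-\beta$ are $a,u,\zeta u'$ and $\zeta u,b,u'$. If all six tuples lie in $\Omega$, then, as in Lemma~\ref{lemma:signed}, the signed sum of their tiles is $[a]-[b]$. Let $J(a,b)$ be the set of $(c,z,y)$ for which all six lie in $\Omega$. For all but a proportion $O(\gamma)$ of the values of $c$, both $u$ and $u'$ lie in $\Phi$. So Lemma~\ref{lemma:random}(1) gives $|J(a,b)|\geq q^k/2$.

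For each $a,b\in\Phi$ and each $(c,z,y)\in J(a,b)$, give the six tuples the weight
\[
\pm\frac{\theta([a])}{|U|\,|\Phi|\,|J(a,b)|}
\]
according to their signs, and let $w(x)$ be the total weight received by $x\in\Omega$. Since $\theta$ sums to zero,
\[
\sum_{x\in\Omega}w(x)E(x)=\sum_{a,b\in\Phi}\frac{\theta([a])}{|U|\,|\Phi|}\big([a]-[b]\big)=\sum_{a\in\Gamma\setminus Z}\theta(a)\,a.
\]
Each of the six tuples is a surjective linear function of $(a,b,c,z,y)\in\FF_q^{k+2}$. So $x$ receives at most $6q^2$ contributions, each of absolute value $O(\gamma/q^2)$. We fix $\gamma$ so small that $|w(x)|\leq1$ for all $x$.

Let each $x\in\Omega$ contribute $(1+w(x))/D$ to the weight of the tile $E(x)$. These weights are nonnegative, and the tiles through each element of $\Gamma\setminus Z$ have total weight exactly $1$. Two distinct classes lie in $E(x)$ for at most $r^2|U|^2q^{k-2}$ tuples $x$, so the tiles through both have total weight at most $2r^2|U|/q<2r^2/m$. The result follows from Theorem~\ref{theo:Kahn}.
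\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:tile}]
Let $\delta=\frac12\min\{\gamma,1/(4r^3)\}$. Let $\eta>0$ be small in terms of $k$, and put $\rho=\eta^{r-1}/(8r^3)$. By repeated use of Lemma~\ref{lemma:random}(1), each $a\in\Gamma\setminus X$ lies in at least $m/(4r^3)$ tiles which avoid $X$ and pairwise meet only in $a$. Choose each element of $\Gamma\setminus X$ independently with probability $\eta$. Chernoff's bound shows that there is $Y\subseteq\Gamma\setminus X$ with $\eta m/2\leq|Y|\leq2\eta m$ such that
\begin{equation}\label{eq:reservoir}
\text{each $a\in\Gamma\setminus X$ lies in at least $\rho m$ tiles in $Y\cup\{a\}$ which pairwise meet only in $a$.}
\end{equation}

Put $s=\lfloor\rho m/2\rfloor$ and $h=|Y|-s\geq s$. Take the graph of Theorem~\ref{theo:Mont}, identifying its set $Y$ with ours. Identify $Y_1$ with a subset of $\Gamma$, and choose an $(r-1)$-subset $R_i$ of $\Gamma$ for each $i\in I$. For each edge $\{i,y\}$, choose an absorber $W_{iy}$ for $R_i\cup\{y\}$. These sets have total size $O(\eta m)$. So, for small $\eta$, Lemma~\ref{lemma:absorber} lets us choose them to be disjoint from each other and from $X\cup Y$, and their union $A$ with $Y$ has size at most $\delta m$.

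For each $h$-subset $Y'$ of $Y$, the set $(A\setminus Y)\cup Y'$ is tileable. Indeed, take a perfect matching from $I$ to $Y'\cup Y_1$, tile $W_{iy}\cup R_i\cup\{y\}$ for each edge of the matching, and tile $W_{iy}$ for each other edge. In particular, $r$ divides $|A|-s$.

By Lemma~\ref{lemma:almost}, we can tile all of $\Gamma\setminus(X\cup A)$ except for a set $L$ with $|L|\leq s/r$. As $r$ divides $m-|X|$, it divides $s+|L|$, and hence also $s-(r-1)|L|$. Using (\ref{eq:reservoir}), we greedily cover each $a\in L$ by a tile in $Y\cup\{a\}$, and then remove further tiles contained in $Y$, until exactly $s$ elements of $Y$ have been used. These tiles can be taken to be disjoint because $s<\rho m$. The unused part $Y'$ of $Y$ has size $h$, and tiling $(A\setminus Y)\cup Y'$ finishes the proof.
\end{proof}

When $m$ is bounded we use the following result instead.

\begin{theorem}[Wilson~\cite{Wilson}]\label{theo:Wilson}
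If $q$ is large in terms of $k$ and $m$, then there is a tuple in $\FF_q^k$ whose differences $x_i-x_j$, $i<j$, lie in any prescribed classes. In particular, every $r$-subset of $\Gamma$ is a $k$-tile.
\end{theorem}

\section{Proofs of Theorems~\ref{theo:regular} and~\ref{theo:nontrivial}}\label{sec:exist}

We apply Section~\ref{sec:tile} with $U=\pm T$, where $|T|$ is odd. Suppose that $q$ is odd and $x$ is $\emptyset$-free. Then $B=\{x_1,\ldots,x_k\}$ is a Sidon set, and the sets $\Delta(\tau B)$, $\tau\in T$, partition the union of the classes in $E(x)$. If $q$ is even and $k=3$, the same partition arises from the subspace $B$ of order $4$ spanned by the differences of $x$. In this way tilings give $T$-invariant families of blocks.

\subsection{Proof of Theorem~\ref{theo:regular}}
By Theorem~\ref{theo:main}, we are asking for a difference system of $\FF_q$ with all blocks of size $k$, which is to be $T$-invariant in case (\ref{e1}). Each block has $k-1$ or $k(k-1)$ differences. If all blocks are Sidon sets, then (b) holds. Otherwise $k$ is a power of the characteristic and $k-1$ divides $q-1$, so (a) holds.

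Conversely, if (a) holds, then the one-dimensional $\FF_k$-subspaces of $\FF_q$ form a difference system invariant under $\FF_q^*$. Suppose that (b) holds and that $q$ is large in terms of $k$. Then $q$ is odd. In case (\ref{e2}) no invariance is required, and for the rest of this proof we replace $T$ by the trivial group and $t$ by $1$. Now $m=(q-1)/(2t)$, and $r=\binom k2$ divides $tm$.

If $t$ and $r$ are coprime, then $r$ divides $m$. So $\Gamma$ is tileable, by Theorem~\ref{theo:tile} if $m\geq m_0$ and by Theorem~\ref{theo:Wilson} otherwise, and we are done.

We may thus assume that we are in case (\ref{e1}) and that the odd prime $t$ divides $r$. Then $k=ct$ or $k=ct+1$ for some $c\geq1$. As $d$ is the order of $p$ modulo $t$, we have $d<t\leq k$. Hence both $p$ and $m$ are large.

We claim that $T\cup\{0\}$ is a Sidon set. If not, then there is an equation $a+b=a'+b'$ in this set with $\{a,b\}\neq\{a',b'\}$ as multisets. So a generator of $T$ is a root of a nonzero $f\in\ZZ[x]$ of degree less than $t$ whose positive coefficients sum to at most $2$ and whose negative coefficients sum to at least $-2$. As $t\geq3$, $f$ is not a multiple of the irreducible polynomial $1+x+\cdots+x^{t-1}$. The resultant of these two polynomials is then a nonzero multiple of $p$ of absolute value at most $4^{t-1}$. This is impossible for large $p$, and the claim follows.

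Let $n=(q-1)/(k(k-1))$ and choose $0\leq j<t$ with $j\equiv n\pmod t$. For $1\leq i\leq j$, let
\[
B_i=z_{i1}T\cup\cdots\cup z_{ic}T,
\]
with $0$ adjoined if $k=ct+1$. Regard the $jk(k-1)$ differences within the sets $B_i$ as linear forms in the $z_{il}$. They are nonzero and pairwise distinct: this follows from the claim for the forms in one variable, and from $-1\notin T$ for the forms in two. Since $q$ is large, we can choose the $z_{il}$ so that the forms take distinct nonzero values. The $B_i$ are then $T$-invariant Sidon sets of size $k$ with disjoint sets of differences, and these differences make up a set $X$ of $jr/t<r$ classes. Now $m-|X|=(n-j)r/t$ is divisible by $r$, so $\Gamma\setminus X$ is tileable by Theorem~\ref{theo:tile}. The resulting blocks and the $B_i$ form the required difference system.

\subsection{Proof of Theorem~\ref{theo:nontrivial}}
In cases (\ref{psl}) and (\ref{e2}), the degree is composite and $\LS(G)$ is nontrivial. In case (\ref{e1}), Theorem~\ref{theo:regular} gives a nontrivial space if $\FF_q$ has a proper subfield of order at least $3$. So we may assume that we are in case (\ref{e1}), that either $p=2$ and $d$ is prime or $d=1$, and that $q$ is large.

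Suppose that $p=2$ and $d$ is prime. Then $m=(2^d-1)/t>1$. Every prime divisor of $2^d-1$ is congruent to $1$ modulo $d$, so $m>d$ is large. Choose $j\in\{0,1,2\}$ with $m\equiv7j\pmod3$, and choose $j$ triples of elements of $\FF_q$ at random. By (\ref{eq:prob}), with positive probability they span subspaces of order $8$ whose $7j$ nonzero elements lie in distinct classes. By Theorem~\ref{theo:tile}, the remaining classes can be partitioned into $3$-tiles. We obtain a $T$-invariant partition of $\FF_q$ into subspaces of orders $4$ and $8$, and hence a nontrivial space.

Now suppose that $d=1$, so that $G$ has rank $2m+1$. Since $G$ is as in Theorem~\ref{theo:main} and $p>13$, we have $m\geq3$. The integers $m\geq3$ which are not of the form $3i+10j$ with $i\geq0$ and $j\in\{0,1,2\}$ are
\begin{equation}\label{eq:gaps}
4,\ 5,\ 7,\ 8,\ 11,\ 14,\ 17,
\end{equation}
and these correspond to the ranks in the statement. If $m=3i+10j$, then $\Gamma$ is a disjoint union of $j$ $5$-tiles and $i$ $3$-tiles. For large $m$ this follows from Lemma~\ref{lemma:random}(1) and Theorem~\ref{theo:tile}, and for the remaining values of $m$ from Theorem~\ref{theo:Wilson}. So $G$ preserves a nontrivial space.

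Finally, let $m$ be in the list (\ref{eq:gaps}) and suppose that $G$ preserves a nontrivial space. All blocks are Sidon sets, as $p$ is prime. The inequality $t(t-1)\leq p-1=2tm$ would give $t\leq35$ and $p\leq1191$. So, for larger $p$, Lemma~\ref{lemma:orbits} shows that the $T$-orbit of a block of size $k$ accounts for exactly $\binom k2$ classes. Thus $m\leq17$ is a sum of numbers from $\{3,6,10,15\}$, which is a contradiction.

\section{Proof of Theorem~\ref{theo:planes}}

Suppose that (1) holds. By Proposition~\ref{prop:refine}, $G$ is a soluble Frobenius group $V\rtimes T$, and there is a line $\ell$ through $0$ with $G_\ell=T$. Hence $S$ is regular with as many lines as points, so it is a projective plane, of order $n$ say. As $\ell\setminus\{0\}$ is a union of orbits of $T$, the prime $t$ divides $n$. By a theorem of Nagell and Ljunggren (see~\cite{BM}), the only solution of $n^2+n+1=y^d$ in integers $n,y,d\geq2$ is $18^2+18+1=7^3$. Neither $2$ nor $3$ is a primitive prime divisor of $7^3-1$, so $d=1$.

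Under either (1) or (2), then, $S$ is a projective plane of order $n$ with a prime number $p=n^2+n+1$ of points. By Theorem~\ref{theo:main}, $G=\FF_p\rtimes T$, since the degrees in cases (\ref{psl}) and (\ref{e2}) are composite. The translations fix no line, so they are transitive on the $p$ lines. It remains to show that $(S,G)$ fails to be transverse if and only if $3$ divides $n$.

As $n+1$ is invertible modulo $p$, exactly one line $\ell_0$ has elements summing to $0$. This line is fixed by $T$, and any line fixed by $T$ has sum $0$. By Proposition~\ref{prop:refine}, if $(S,G)$ is not transverse, then $0\in\ell_0$; the converse is clear. By Hall's multiplier theorem~\cite{Hall}, multiplication by $n$ is an automorphism of $S$, so it also fixes $\ell_0$. It has order $3$ and fixes only the point $0$. Hence $|\ell_0|=n+1$ is congruent to $1$ modulo $3$ if $0\in\ell_0$, and to $0$ otherwise. This completes the proof.

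\section{Questions and examples}\label{sec:examples}

\begin{example}\label{ex:27}
Let $F=\FF_{27^3}$ and let $S=\PG_2(27)$, with point set $F^*/\FF_{27}^*$. This is a cyclic group of prime order $757$. Let $G$ be generated by its multiplications and by $\sigma\colon x\mapsto x^{27}$. Then $G\cong\mathrm{C}_{757}\rtimes\mathrm{C}_3$ is extremely primitive and transitive on lines. The kernel of the trace from $F$ to $\FF_{27}$ is a line fixed by $\sigma$, and it contains the point $1$ because the characteristic is $3$. Its other $27$ points form nine orbits of $G_1=\langle\sigma\rangle$, so $(S,G)$ is not transverse.
\end{example}

This example lies within the range of the computer search reported in~\cite[Section 6]{LV}, and appears to have been missed there. The next one shows that dropping regularity produces new spaces even for insoluble groups.

\begin{example}
Let $G=\PSL_2(256)$, so that $q=2^7$. By Theorems~\ref{theo:main} and~\ref{theo:regular}, the only nontrivial regular space preserved by $G$ is the Witt--Bose--Shrikhande space $\LS(G)$. Let $W$ be an additive subgroup of $\FF_{32}$ of order $4$. The group $\FF_{32}\times W$ is partitioned by $\FF_{32}\times\{0\}$ and the subgroups $\{(ax,x)\mid x\in W\}$, $a\in\FF_{32}$. So $G$ also preserves a nontrivial linear space on $32640$ points with lines of sizes $4$ and $32$.

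For $G=\PSL_2(2^{16})$, the line sizes of the nontrivial regular spaces are exactly $8$, $32$ and $2^{15}$. A space with line size $32$ was constructed in~\cite[Example 6.7]{LV}.
\end{example}

In case (\ref{e1}) there are far too many spaces for a list to be possible.

\begin{proposition}
Fix $k\geq3$ and an odd prime $t$. There is $\kappa>0$ such that, if $G$ is as in Theorem~\ref{theo:main}(\ref{e1}) with $|T|=t$, $v$ is large and $k(k-1)$ divides $v-1$, then $G$ preserves at least $v^{\kappa v}$ pairwise non-isomorphic regular linear spaces with line size $k$.
\end{proposition}
\begin{proof}
Follow the proof of Theorem~\ref{theo:regular}, with $X=\emptyset$ if $t$ does not divide $r$. Before applying Theorem~\ref{theo:tile}, choose $N=\lfloor\delta m/(2r)\rfloor$ tuples in turn, whose tiles are disjoint from each other and from $X$. By Lemma~\ref{lemma:random}(1), there are at least $v^k/2$ choices each time. Every such sequence extends to a space preserved by $G$ in which the tuples are ordered lines, and a given space arises from at most $(k!\,v^2)^N$ sequences. So $G$ preserves at least $(v^{k-2}/(2\cdot k!))^N$ spaces, where $N$ grows linearly with $v$.

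Let $S$ be one of them. Adjoining a new point to a subspace of $S$ at least doubles its size, so $S$ is generated by at most $1+\log_2v$ points, and $|\Aut(S)|\leq v^{1+\log_2v}$. The group $G$ has two generators and trivial centraliser in the symmetric group. Hence an isomorphism from $S$ to another space preserved by $G$ is determined by the pullbacks of these generators, which lie in $\Aut(S)$. At most $|\Aut(S)|^2$ of our spaces are therefore isomorphic to $S$, and the result follows.
\end{proof}

We end with what remains open. The condition $q\geq q_0(k)$ cannot be dropped from Theorem~\ref{theo:regular}: for $(q,t,k)=(43,3,7)$ the space would be a projective plane of order $6$. More generally, by Hall's theorem every cyclic projective plane with a prime number $p$ of points admits the extremely primitive group $\mathrm{C}_p\rtimes\mathrm{C}_3$. So deciding existence for all pairs $(q,k)$ would include determining the orders of these planes, which is a case of the prime power conjecture. For the same reason, we do not know whether every plane in Theorem~\ref{theo:planes} is Desarguesian. The following problem looks more accessible.

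\begin{question}
What are the exceptions in Theorem~\ref{theo:nontrivial}? In particular, if $d$ is prime and $T$ is a proper subgroup of $\FF_{2^d}^*$ of prime order, is there always a $T$-invariant partition of $\FF_{2^d}$ into proper subspaces of dimension at least $2$?
\end{question}

\end{document}
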